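\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, a4wide}

\title[Equidistribution of critically preperiodic parameters]{A local proof of the equidistribution of critically preperiodic parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37F46, Secondary: 30D35, 32U40}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\begin{abstract}
Dujardin and Favre proved that in a quasi-projective family of rational maps, the hypersurfaces where a marked critical point is preperiodic equidistribute towards the bifurcation current. We give a short proof, in which the classification of passive critical points is not needed. Its main step shows that the limits of the natural potentials are plurisubharmonic. This step is local, so the theorem holds over any connected complex manifold.
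\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

When a rational map is deformed, the changes in its dynamics are governed by the orbits of its critical points. By Montel's Theorem, a critical point which bifurcates can be made preperiodic by a small perturbation, and one would like to know how the parameters obtained in this way are distributed. Levin~\cite{Lev} studied this question for the polynomials $z^d+\lambda$. A general answer, in terms of the bifurcation current of DeMarco~\cite{DeM}, was given by Dujardin and Favre~\cite{DF}. The purpose of this note is to give a simpler proof of their theorem.

\begin{center} $\diamond$ \end{center}

Let $(f_\lambda)_{\lambda\in\Lambda}$ be a holomorphic family of rational maps of degree $d\ge2$ over a connected complex manifold, and let $c:\Lambda\to\PP^1$ be a holomorphic map such that $c(\lambda)$ is critical for $f_\lambda$. Write $a_n(\lambda)=f^n_\lambda(c(\lambda))$. The \emph{bifurcation current} is $T=\lim d^{-n}a_n^*\omega$, where $\omega$ is the Fubini--Study form of mass $1$. The family is \emph{non-trivial} if $a_n\not\equiv a_k$ whenever $n>k$. The equation $a_n=a_k$ then defines a divisor $\Per(n,k)$, whose components we count with their multiplicities.

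\begin{theo}\label{t:main}
Let $(\Lambda,f,c)$ be a non-trivial family as above, and let $e\in\{0,1\}$ be the number of exceptional points of a generic $f_\lambda$. Then for any sequence $0\le k(n)<n$,
$$\lim_{n\to\infty}\frac{[\Per(n,k(n))]}{d^n+d^{(1-e)k(n)}}=T.$$
\end{theo}

For quasi-projective $\Lambda$ this is \cite[Theorem~1]{DF}, and a variant under another global assumption is given in \cite[Theorem~4.2]{DF}. Theorem~\ref{t:main} contains both statements.

The original proof follows Brolin's method~\cite{Bro}. When $e=0$, it studies a cluster value $h\le0$ of $d^{-n}\log[a_n,a_{k(n)}]$, where $[\cdot,\cdot]$ is the chordal distance. One shows that $h=0$ on the activity locus, which is identified with the support of $T$. On the complement, $h$ is pluriharmonic thanks to a classification of passive critical points \cite[Theorems~4 and~1.1]{DF}, whose proof involves formal iteration, holomorphic motions and a study of linearization domains. One concludes by the continuity principle and a maximum principle on suitable curves. This last step is global, and on a quasi-projective curve it calls for some control of $h$ at the punctures.

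Simpler arguments are known in two special cases. Berteloot \cite[\S4.2]{Ber} treats the family of all polynomials of degree $d$. Okuyama~\cite{Ok} gives a very short proof for $k(n)=0$ and arbitrary $\Lambda$. It rests on Przytycki's lower bound for the distance between a critical point and its iterates, which does not apply to $[a_n,a_k]$ for general $k$. We know of no other proof covering all quasi-projective families and all sequences $k(n)$, and of no earlier proof for arbitrary $\Lambda$ and $k(n)$.

\begin{center} $\diamond$ \end{center}

Our proof does not divide $\Lambda$ into active and passive parts. We show directly that \emph{$h$ is plurisubharmonic} (psh for short). For fixed $j$, the relation $a_n=a_k$ says that $a_{n-j}$ is a root of a polynomial of degree about $d^j$ whose coefficients move slowly. An elementary estimate, Theorem~\ref{t:defect}, bounds the total defect of these roots independently of their number. It gives $d^j\,dd^ch\ge-o(d^j)\,T$, and we let $j\to\infty$. By the maximum principle, either $h\equiv0$, which is the theorem, or $h<0$ everywhere. In the second case $T=0$, and Hurwitz's Theorem shows that the divisors $\Per(n,k)$ are locally bounded. Only standard facts of complex analysis are used, and no result of~\cite{DF}.

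Several ideas are borrowed. The potentials, the use of Hartogs' Lemma and the estimate near an attracting cycle (Lemma~\ref{l:attr}) come from~\cite{DF}, as does the idea of parameterizing a neutral orbit by the circle. Pulling back by $f^j$ and comparing multiplicities with $d^j$ goes back to \cite{Lyu,FLM}. Eremenko and Sodin applied Nevanlinna theory to equidistribution for a single map~\cite{ES1}, and expressed the second main theorem as an inequality between Riesz measures~\cite{ES2}. Theorem~\ref{t:defect} is a crude local relative of the second main theorem with moving targets (compare~\cite{Ya}). Like the arguments of Osgood~\cite{Os}, its proof uses a differential expression vanishing along the targets. Finally, the equidistribution statement behind Lemma~\ref{l:small} is close to results in \cite{Du,DGV}.

\medskip

Section~\ref{s:gen} fixes notation. The defect estimate is proved in Section~\ref{s:defect}. Section~\ref{s:cycle} deals with critical points which fall on a cycle, and Theorem~\ref{t:main} is proved in Section~\ref{s:cvg}.

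\section{Generalities}\label{s:gen}

We normalize $dd^c$ by $dd^c\log|z|=\delta_0$. If $X,W\in\cc^2\setminus\{0\}$ lift $x,w\in\PP^1$, then $[x,w]=|X\wedge W|/(\|X\|\,\|W\|)\le1$. All estimates are locally uniform in $\lambda$.

\subsection{The bifurcation current}
Locally in $\Lambda$, choose holomorphic lifts $F_\lambda:\cc^2\to\cc^2$ of $f_\lambda$ and $A_0$ of $c$, and put $A_n=F^n_\lambda(A_0)$. Since $\log\|F_\lambda(X)\|=d\log\|X\|+O(1)$, the functions $d^{-n}\log\|F_\lambda^n(X)\|$ converge uniformly to a psh function
$$G(\lambda,X)=\log\|X\|+\gamma(\lambda,x),$$
where $\gamma$ is continuous in $(\lambda,x)$. The continuous psh function $g=G(\lambda,A_0)$ satisfies
\begin{equation}\label{e:green}
d^ng=\log\|A_n\|+\gamma(\lambda,a_n).
\end{equation}
Thus $T=dd^cg$, and $a_n^*\omega$ has mass $O(d^n)$ on compact sets. The measure $\mu_\lambda=\omega+dd^c\gamma(\lambda,\cdot)$ on $\PP^1$ has continuous potentials, hence no atoms. The same holds for $T$ when $\dim\Lambda=1$.

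\subsection{Exceptional points}\label{ss:exc}
A point $z$ is \emph{exceptional} for a rational map $f$ if it lies on a totally invariant cycle. This happens if and only if the local degree $\deg_zf^3$ equals $d^3$. Indeed, $f$ has at most two points of local degree $d$. So if $z$, $f(z)$ and $f^2(z)$ are such points, they contain a cycle, which is totally invariant and therefore contains $z$. The converse is clear. It follows that
\begin{equation}\label{e:mult}
\deg_zf^j\le d^2(d^3-1)^{j/3}=o(d^j)\quad\text{if $z$ is not exceptional.}
\end{equation}

It also follows that the exceptional points of the maps $f_\lambda$ form an analytic subset of $\Lambda\times\PP^1$ which is finite over $\Lambda$. Outside a proper analytic subset of $\Lambda$, its fibers have a constant cardinality $e\le 2$. If $e=2$, all critical points of a generic map are exceptional and the family is trivial.

If $e=1$, the component which dominates $\Lambda$ is one-sheeted, so it is the graph of a holomorphic map $\lambda\mapsto\infty_\lambda$. Locally in $\Lambda$ we can move $\infty_\lambda$ to $\infty$, which changes chordal distances by bounded factors, and the $f_\lambda$ become polynomials. Their finite critical points are locally bounded, so the set $\{c=\infty_\lambda\}$ is open and closed. In a non-trivial family it is empty, and thus $a_n(\lambda)\ne\infty_\lambda$ for all $n$ and $\lambda$.

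We call a parameter \emph{typical} if $c(\lambda)$ has infinite orbit and $f_\lambda$ has exactly $e$ exceptional points. In a non-trivial family, almost every parameter is typical.

\subsection{Hartogs' Lemma}
We use it in the following form, see \cite[Theorem~4.1.9]{Ho}. Let $(v_n)$ be a sequence of functions on a connected complex manifold, locally uniformly bounded from above. Assume that locally $v_n$ is the sum of a psh function and a continuous function, and that these continuous functions converge uniformly. Then a subsequence converges either locally uniformly to $v\equiv-\infty$, or in $L^1_\loc$ to a function $v$ which is locally the sum of a psh and a continuous function. In both cases, along this subsequence,
\begin{equation}\label{e:hartogs}
\limsup_n\,\sup_Kv_n\le\sup_Kv\quad\text{for every compact set }K.
\end{equation}

\section{A defect estimate}\label{s:defect}

In this section $\Lambda$ is a disk in $\cc$, and a prime denotes $d/d\lambda$. For a holomorphic map $x:\Lambda\to\PP^1$ with lift $X$, let $x^\#=|X\wedge X'|/\|X\|^2$ be its spherical derivative. The measure $x^*\omega=dd^c\log\|X\|$ has density $(x^\#)^2/\pi$.

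A \emph{form of bidegree $(r,s)$} is a polynomial $Q(\lambda,X,W)$, homogeneous of degree $r$ in $X\in\cc^2$ and of degree $s$ in $W\in\cc^2$, with coefficients holomorphic in $\lambda$. It is \emph{separable} if $r\ge1$ and $Q(\lambda,\cdot,W)$ has exactly $r$ distinct roots in $\PP^1$ for some $(\lambda,W)$. Given two maps $x,w$ with lifts $X,W$, we define a function of $\lambda$ by
$$|Q|(x,w)=\frac{|Q(\lambda,X,W)|}{\|X\|^r\,\|W\|^s}.$$

\begin{thm}\label{t:defect}
Let $Q$ be a separable form of bidegree $(r,s)$. Consider a sequence of pairs $(m,l)$ of non-negative integers with $m-l\to\infty$, and assume that $l\to\infty$ if $s>0$. If $d^{-m}\log|Q|(a_m,a_l)$ converges in $L^1_\loc$ to $\phi$, then
$$dd^c\phi\ge-4\,T.$$
\end{thm}

The obvious bound is $-rT$. To improve it, we modify $\log|Q|$ by a negligible amount, in such a way that $r$ only matters where $a_m$ moves slowly. That region carries almost none of the area of $a_m$.

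\begin{proof}
The statement is local, so we may assume that all data extend to a neighborhood of $\overline\Lambda$. Write $x=a_m$, $w=a_l$, with lifts $X,W$. The letter $C$ denotes constants which may depend on $Q$ but not on $(m,l)$. The chain rule gives $a_{n+1}^\#\le C(a_n^\#+1)$, so $x^\#,w^\#\le L^m$ for some $L>1$.

Let $R(\lambda,W)$ be the resultant of $\partial Q/\partial X_0$ and $\partial Q/\partial X_1$ with respect to $X$. If $r=1$, let $R$ be a non-zero one of these two derivatives. By separability $R\not\equiv0$, and by B\'ezout's identity
\begin{equation}\label{e:bezout}
|R(\lambda,W)|\le C\,\|\nabla_XQ(\lambda,X,W)\|\quad\text{when }\|X\|=\|W\|=1.
\end{equation}
From now on we write $|Q|$ and $|R|$ for the functions $|Q|(x,w)$ and $|R|(x,w)$.

Put $q(\lambda)=Q(\lambda,X(\lambda),W(\lambda))$, and consider the holomorphic map
$$D=q'\,X\otimes W-q\,(r\,X'\otimes W+s\,X\otimes W')$$
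with values in $\cc^2\otimes\cc^2$. It serves as an intrinsic derivative of $q$: if $X$ and $W$ are multiplied by holomorphic units $\alpha$ and $\beta$, then $D$ is multiplied by $\alpha^{r+1}\beta^{s+1}$. Set
$$J=\max\left\{|Q|,\ \frac{\|D\|}{\|X\|^{r+1}\|W\|^{s+1}}\right\},\qquad M=\max\{1,w^\#\}.$$
We need two lemmas, which are proved at the end of the section.

\begin{lem}\label{l:point}
We have $|R|\,x^\#\le C(J+M)$ and $J\le C(x^\#+M)$. Moreover $d^{-m}\log J\to\phi$ in $L^1_\loc$.
\end{lem}

\begin{lem}\label{l:small}
For any compact set $K\subset\Lambda$,
$$\lim_{\eta\to0}\ \limsup_{m\to\infty}\ d^{-m}\int_{K\cap\{|R|\le\eta\}}x^*\omega=0.$$
\end{lem}

By Lemma~\ref{l:point} we can fix $\e>0$ such that $Y=\e|R|\,x^\#$ satisfies $3Y\le J+M$. In particular $J\ge2Y$ wherever $Y\ge M$. Define
$$V=\begin{cases}JM&\text{where }Y\le M,\\ \max\{JM,Y^2\}&\text{where }Y>M.\end{cases}$$
Then $J\le V\le J\max\{M,Y\}\le CL^mJ$, so $d^{-m}\log V\to\phi$ in $L^1_\loc$.

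At a point where $Y=M$ we have $JM>Y^2$, so $V=JM$ nearby. Thus, near any point, $V$ is given by just one of the two formulas. Since $q$, $D$, $R$, $X\wedge X'$ and $W\wedge W'$ are holomorphic in $\lambda$, we have
$$dd^c\log(JM)\ge-C\,x^*\omega-C\,w^*\omega,\qquad dd^c\log Y^2\ge-4\,x^*\omega-C\,w^*\omega,$$
the latter unless $Y\equiv0$. So the first lower bound holds for $dd^c\log V$ everywhere. The second one holds for $dd^c\log V$ outside the closed set $S=\{V=JM\}$, because $V=Y^2$ there. Hence
\begin{equation}\label{e:key}
dd^c\log V\ge-4\,x^*\omega-C\,\mathbf 1_S\,x^*\omega-C\,w^*\omega.
\end{equation}

On $S$ we have $Y^2\le M\max\{M,J\}\le CM(x^\#+M)$. Therefore $x^\#\le C_\eta M$ on $S\cap\{|R|>\eta\}$, and this set has mass $O(d^l)=o(d^m)$ for $x^*\omega$. Together with Lemma~\ref{l:small}, this shows that $d^{-m}\mathbf 1_S\,x^*\omega\to0$. We now divide~\eqref{e:key} by $d^m$ and pass to the limit.
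\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:point}]
Fix $\lambda_0$. After unitary changes of the variables $X$ and $W$, which keep the constants uniform, we may assume that $x(\lambda_0)=w(\lambda_0)=0$. Use the lifts $X=(x,1)$ and $W=(w,1)$. At $\lambda_0$ we have $x^\#=|x'|$, $w^\#=|w'|$, and
$$\|D\|^2=|q'|^2+r^2|qx'|^2+s^2|qw'|^2,\qquad q'=\frac{\partial Q}{\partial X_0}\,x'+O(M),\qquad rq=\frac{\partial Q}{\partial X_1},$$
the last equality being Euler's identity. This gives $J\le C(x^\#+M)$ and $\|\nabla_XQ\|\,x^\#\le C(J+M)$. The two inequalities of the lemma follow, by~\eqref{e:bezout}.

On the disk $\{|\lambda-\lambda_0|\le L^{-m}\}$ we have $|x|,|w|\le\tan 1$, so $|q|\le C|Q|$. Cauchy's estimate for $q'(\lambda_0)$ then yields
$$|Q|(\lambda_0)\le J(\lambda_0)\le CL^m\sup_{|\lambda-\lambda_0|\le L^{-m}}|Q|.$$
Take for $\phi$ the upper semicontinuous representative given by Hartogs' Lemma. By~\eqref{e:hartogs}, $\limsup d^{-m}\log J\le\phi$ at every point. So the positive part of $d^{-m}\log J-\phi$ tends to $0$ in $L^1_\loc$ by dominated convergence. So does its negative part, since $J\ge|Q|$.
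\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:small}]
If $s=0$, then $R$ is a function of $\lambda$ alone, and the lemma holds because $d^{-m}x^*\omega\to T$ and $T$ has no atoms. We may thus assume that $l\to\infty$.

Let $\Gamma_l\subset\Lambda\times\PP^1$ be the graph of $a_l$. The currents $d^{-l}[\Gamma_l]$ have locally bounded mass, and any cluster value $\Sigma$ satisfies $\Sigma\wedge i\,d\lambda\wedge d\bar\lambda=0$. Being positive, $\Sigma$ has only a $d\lambda\wedge d\bar\lambda$ component. Being closed, it is then the pull-back of a measure on $\Lambda$. Testing against forms $\varphi(\lambda)\,\omega$ shows that this measure is $T$. Therefore
$$d^{-l}[\Gamma_l]\longrightarrow\int[\{\lambda\}\times\PP^1]\,dT(\lambda).$$
By~\eqref{e:green} we have
$$d^{-m}a_m^*\omega=d^{-l}\Big(a_l^*\omega+dd^c\big(\gamma(\lambda,a_l)-d^{l-m}\gamma(\lambda,a_m)\big)\Big).$$
For a test function $\chi$ on $\Lambda\times\PP^1$, integration by parts gives
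$$d^{-m}\int\chi(\lambda,a_l)\,a_m^*\omega=d^{-l}\int_{\Gamma_l}(\chi\,\omega+\gamma\,dd^c\chi)+O(d^{l-m})\longrightarrow\int\Big(\int\chi(\lambda,\cdot)\,d\mu_\lambda\Big)dT(\lambda).$$
In other words, the image of $d^{-m}x^*\omega$ under $\lambda\mapsto(\lambda,w(\lambda))$ converges to $\int\mu_\lambda\,dT(\lambda)$. Since $T$ and the $\mu_\lambda$ have no atoms, this measure gives no mass to the curve $\{R=0\}$. Hence it gives small mass to the compact subset $\{|R|\le\eta\}$ of $K\times\PP^1$ when $\eta$ is small. This proves the lemma.
\end{proof}

\section{Critical points falling on a cycle}\label{s:cycle}

We return to a non-trivial family over a connected manifold of any dimension. Attracting cycles include superattracting ones.

\begin{lem}\label{l:attr}
Suppose that $c(\lambda_0)$ is preperiodic to an attracting cycle. Then there is a parameter $\lambda$ such that $\min_{k<n}\log[a_n(\lambda),a_k(\lambda)]=o(d^n)$.
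\end{lem}

\begin{proof}
Take a typical parameter $\lambda$ close to $\lambda_0$. The orbit $z_n=a_n(\lambda)$ is infinite and converges to the continuation of the cycle, which is not exceptional by \S\ref{ss:exc}. Let $p$ be its period, $\delta<d^p$ the local degree of $f^p_\lambda$ along it, and $\e_n>0$ the distance from $z_n$ to the cycle. For some $\theta<1$ and all large $n$,
$$\e_n^{\delta}/C\le\e_{n+p}\le\theta\e_n.$$
The first inequality gives $\log\e_n=o(d^n)$, so it is enough to check that $[z_n,z_k]\ge\e_k/C$ for all $n>k$. For each fixed $k$, $\inf_{n>k}[z_n,z_k]>0$, so we may assume that $k$ is large. If $p$ divides $n-k$, then $[z_n,z_k]\ge\e_k-\e_n\ge(1-\theta)\e_k$. Otherwise $z_n$ and $z_k$ are close to distinct points of the cycle.
\end{proof}

\begin{prop}\label{p:bounded}
Suppose that $T=0$, and that $c$ is never preperiodic to an attracting cycle. Then the currents $[\Per(n,k)]$, $n>k$, have locally uniformly bounded mass.
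\end{prop}

\begin{proof}
Locally $g$ is the real part of a holomorphic function $\psi$. By~\eqref{e:green}, the lifts $\exp(-d^n\psi)A_n$ are bounded away from $0$ and $\infty$. So $(a_n)$ is a normal family on $\Lambda$.

Let $Z$ be the set of parameters where $c$ is preperiodic. It contains the supports of all the divisors. We show that near any $\lambda_0\in Z$ they are bounded by a fixed divisor, and then that $Z$ is closed.

Write $a_{l+p}(\lambda_0)=a_l(\lambda_0)$, and choose a coordinate in which this point is $0$. Let $\rho=(f^p_{\lambda_0})'(0)$, so that $|\rho|\ge1$, and put $b_i=a_{l+ip}$. By equicontinuity, all the $b_i$ stay close to $0$ on a small ball $B$ around $\lambda_0$. The holomorphic function $(f_\lambda^p(z)-f_\lambda^p(z'))/(z-z')$ does not vanish near $(\lambda_0,0,0)$. By induction, on $B$,
$$b_{i+1}-b_i=\tau_i\,(b_1-b_0),\qquad b_i-b_0=\sigma_i\,(b_1-b_0),\qquad\sigma_i=\tau_0+\dots+\tau_{i-1},$$
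with $\tau_i$ holomorphic and $\tau_i(\lambda_0)=\rho^i$. Likewise $b_{i+s}-b_i$ is the product of $b_s-b_0$ by a unit, so $\sigma_{i+s}-\sigma_i$ is the product of $\sigma_s$ by a unit.

The $\sigma_i$ are locally uniformly bounded on $B$, by the maximum principle on small disks whose boundaries avoid the zeros of $b_1-b_0$. Evaluating at $\lambda_0$, we get $|\rho|=1$ and $\rho\ne1$. The same argument applies to all multiples of $p$, so $\rho$ is not a root of unity. The $\tau_i$ are locally uniformly bounded too, hence equicontinuous, and we shrink $B$ so that
\begin{equation}\label{e:tau}
|\tau_i-\rho^i|<1\quad\text{on $B$, for all }i.
\end{equation}

We claim that $\sigma_s$ has no zero in $B$ when $s\ge1$. Suppose that $\sigma_s(\lambda)=0$. If $b_1(\lambda)\ne b_0(\lambda)$, the sequence $b_i(\lambda)$ has period $s$, so $\tau_{is}(\lambda)=1$ for all $i$. If $b_1(\lambda)=b_0(\lambda)$, then $\tau_i(\lambda)=\tau_1(\lambda)^i$, and again $\tau_{is}(\lambda)=1$. Both contradict~\eqref{e:tau}, as the powers of $\rho^s$ are dense in the circle.

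Thus for $n>k$, the function $b_n-b_k$ has the same divisor on $B$ as $b_1-b_0$. On the (possibly non-reduced) space $\Per(n,k)$, the sequence $(a_i)_{i\ge k}$ has period $n-k$. Therefore
$$\Per(n,k)\le\Per(l+np,l+kp)=\Per(l+p,l)\quad\text{on }B.$$

It remains to see that $Z$ is closed. Suppose that $\rho^i-\rho^{i'}\to0$ along a sequence of pairs $i\ne i'$. The functions $\sigma_i-\sigma_{i'}$ are locally bounded, have no zeros, and tend to $0$ at $\lambda_0$. By Hurwitz's Theorem they tend to $0$ on $B$. So $[b_i,b_{i'}]\to0$ on $B$, hence on $\Lambda$ by normality and analytic continuation. This means that for every $\lambda\in\Lambda$, the map $\rho^i\mapsto b_i(\lambda)$ is uniformly continuous, so it extends continuously to the circle. If $\lambda\in Z$, the extension takes finitely many values, hence is constant. We conclude that $Z=\{b_1=b_0\}$, which is closed.
\end{proof}

\section{The convergence theorem}\label{s:cvg}

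\begin{proof}[Proof of Theorem~\ref{t:main}]
It is enough to show that any subsequence has a further subsequence along which the convergence holds, so we extract freely. Write $k=k(n)$, and assume that $d^{k-n}\to\kappa\le1/d$. Put
$$h_n=\frac1{d^n}\log\,[a_n,a_k]\quad\text{if }e=0,\qquad h_n=\frac1{d^n}\log\frac{[a_n,a_k]}{[a_k,\infty_\lambda]}\quad\text{if }e=1.$$
In both cases
\begin{equation}\label{e:compare}
d^{-n}\log\,[a_n,a_k]\le h_n\le O(d^{-n}).
\end{equation}
Indeed, for polynomials the quotient above equals $|a_n-a_k|/\sqrt{1+|a_n|^2}$, and $|a_k|\le\max\{|a_n|,C\}$. If $e=1$, let $E$ be a local lift of $\infty_\lambda$, and recall that $A_k\wedge E$ has no zeros. By~\eqref{e:green},
\begin{equation}\label{e:pot}
h_n+\big(1+(1-e)d^{k-n}\big)\,g=\frac1{d^n}\log\left|\frac{A_n\wedge A_k}{(A_k\wedge E)^e}\right|+O(d^{-n}),
\end{equation}
where the error term is continuous and the denominator is $1$ if $e=0$. By Hartogs' Lemma, we may assume that $h_n$ converges to a function $h\le0$, possibly identically $-\infty$.

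\medskip
\noindent\emph{Claim 1}: if $h\not\equiv-\infty$, then $h$ is psh.

We must show that $dd^ch\ge0$. Fix a chart and a complex direction. After extraction, Fubini's Theorem shows that on almost every disk in this direction, $h_n\to h$ in $L^1_\loc$ and almost every parameter is typical. It suffices to prove the inequality on these disks, so we assume that $\Lambda$ is one of them. Extracting again, we are in one of the following cases:
\begin{itemize}
\item[(a)] $k\to\infty$ and $n-k\to\infty$;
\item[(b)] $k$ is constant;
\item[(c)] $p=n-k$ is constant.
\end{itemize}
Fix a large integer $j$ and put $m=n-j$. In case (a), let $P=F_\lambda^j(X)\wedge W$. In the other two cases we take a form which does not involve $W$:
\begin{align*}
&\text{(b)}\quad P=P_0\circ F_\lambda^{j},&&\text{where }P_0(X)=X\wedge A_k;\\
&\text{(c)}\quad P=P_0\circ F_\lambda^{j-p},&&\text{where }P_0(X)=(F_\lambda^p(X)\wedge X)/(X\wedge E)^e.
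\end{align*}
Then in all cases
\begin{equation}\label{e:amplify}
d^{-m}\log|P|(a_m,a_k)\longrightarrow d^j\,h\quad\text{in }L^1_\loc.
\end{equation}
In case (c) this follows from~\eqref{e:green} and~\eqref{e:pot}. In cases (a) and (b), $\log|P|(a_m,a_k)=\log[a_n,a_k]+O(1)$, and if $e=1$ the term $\log[a_k,\infty_\lambda]=O(d^k)$ is negligible.

In case (a), $P$ is separable, and Theorem~\ref{t:defect} gives $d^j\,dd^ch\ge-4T$.

In cases (b) and (c), no root of $P_0$ is exceptional when $\lambda$ is typical. For (b) this is because $a_k(\lambda)$ has infinite orbit, and for (c) with $e=1$ because $\infty_\lambda$ is a simple fixed point of $f_\lambda^p$. By~\eqref{e:mult}, the roots of $P(\lambda,\cdot)$ then have multiplicity at most $N_j$, where $N_j=o(d^j)$. Factoring $P$ over the field of meromorphic functions on $\Lambda$ and clearing denominators, we get
$$u(\lambda)\,P=Q_1\cdots Q_N,\qquad N\le N_j,$$
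where $u\not\equiv0$ is holomorphic and the $Q_i$ are separable forms not involving $W$. The functions $d^{-m}\log|Q_i|(a_m)$ are locally bounded from above, and their sum converges by~\eqref{e:amplify}. By Hartogs' Lemma each of them converges in $L^1_\loc$ along a subsequence. Applying Theorem~\ref{t:defect} to each $Q_i$, with $l=0$, we get $d^j\,dd^ch\ge-4N_jT$.

In all cases, letting $j\to\infty$ proves the claim.

\medskip
If $h$ vanishes at some point, Claim~1 and the maximum principle give $h\equiv0$. Taking $dd^c$ in~\eqref{e:pot}, we obtain $d^{-n}[\Per(n,k)]\to(1+(1-e)\kappa)\,T$, which is the desired convergence.

We may thus assume that $h<0$ everywhere. By upper semicontinuity, \eqref{e:hartogs} and~\eqref{e:compare}, for any compact set $K$ there is $\e>0$ such that
\begin{equation}\label{e:close}
[a_n,a_k]\le\exp(-\e d^n)\quad\text{on $K$, for large $n$ in our subsequence.}
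\end{equation}

\noindent\emph{Claim 2}: in this case $T=0$.

Let $\omega_1,\omega_2$ be the pull-backs of $\omega$ to $\PP^1\times\PP^1$ by the two projections. The closed form $\omega_1-\omega_2$ restricts to zero on the diagonal, so it has a smooth primitive $\alpha$ on a tubular neighborhood of the diagonal. For any test form $\varphi$ and large $n$, \eqref{e:close} and Stokes' formula give
$$\left|\int(a_n^*\omega-a_k^*\omega)\wedge\varphi\right|=\left|\int(a_n,a_k)^*\alpha\wedge\mathrm{d}\varphi\right|=O(d^{n/2}),$$
since the differentials of $a_n$ and $a_k$ have local $L^2$ norms $O(d^{n/2})$. Dividing by $d^n$ gives $(1-\kappa)T=0$, which proves the claim.

\medskip
By~\eqref{e:close} and Lemma~\ref{l:attr}, $c$ is never preperiodic to an attracting cycle. Proposition~\ref{p:bounded} now shows that $d^{-n}[\Per(n,k)]\to0=T$, and the proof is complete.
\end{proof}

\begin{rmk}
The fact that $c$ is critical was used only in \S\ref{ss:exc}, to exclude $e=2$ and to keep $c$ away from $\infty_\lambda$. So when $e=0$, Theorem~\ref{t:main} holds for any holomorphic map $c:\Lambda\to\PP^1$ which is not persistently preperiodic.
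\end{rmk}

\end{document}
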